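# Central limit theory for the smoothed periodogram of extreme events

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted averages of the periodogram of rare events in a regularly varying stationary sequence. We show that they are consistent under the basic mixing condition of Davis and Mikosch alone. Under a fourth-order version of that condition, we prove a central limit theorem for all bandwidths and all intermediate thresholds. The limit has the classical form if the number of averaged frequencies is small compared with the number of extreme events. Otherwise the extremal clusters contribute a second variance term, which correlates distinct frequencies and limits the rate of convergence. A studentized statistic is asymptotically standard normal on both sides of this transition.

## 1. Introduction

Let $(X_t)$ be a strictly stationary regularly varying sequence and $A$ a set bounded away from zero. Davis and Mikosch [3] introduced the *extremogram* and its spectral density,
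$$
\rho_A(h)=\lim_{x\to\infty}P(x^{-1}X_h\in A\mid x^{-1}X_0\in A),\qquad f_A(\lambda)=\sum_{h\in\mathbb Z}\rho_A(h)\,\mathrm e^{-\mathrm ih\lambda}.
$$
Mikosch and Zhao [11] estimated $f_A(\lambda)$ by a weighted average of periodogram ordinates of $n$ indicators of rare events, each event having probability $p$ of order $1/m$. Their main result, Theorem 5.1, gives consistency under three conditions (M), (M1) and (M2), which include $m=o(n^{1/3})$. They proposed a heuristic confidence band and left the central limit theorem open.

Central limit theorems have since been obtained for the integrated periodogram with a fixed weight function, by Mikosch and Zhao [12] and, for random fields, by Damek et al. [2]. The work closest to ours is that of Zhang and Xu [15]. They proved consistency and asymptotic normality of lag-window estimators under tail adversarial stability, a coupling condition for causal functions of i.i.d. innovations. To our knowledge, their limit has the classical variance; see Section 6.

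Write $N=np$ for the expected number of extreme events and $W_n$ for the sum of the squared weights. We prove the following.

- Consistency holds under (M) alone. Conditions (M1) and (M2) can be dropped (Theorem 5.1).
- Under a fourth-order version of (M), the standardized estimator is asymptotically normal with variance
$$
f_A^2(\lambda)\,W_n+\tau_A(\lambda,\lambda)/N, \tag{1.1}
$$
where $\tau_A$ is an explicit functional of the extremal clusters. No relation between $m$, $n$ and the bandwidth is needed beyond $m=o(n)$ (Theorem 5.2). The same holds for lag-window estimators (Corollary 5.4).
- The variance (1.1) can be estimated without knowing which term dominates (Corollary 5.5).

If $\tau_A(\lambda,\lambda)>0$, the classical variance is correct only when $NW_n\to\infty$. These are exactly the bandwidths for which the estimator misses its best rate $N^{-1/2}$.

Section 2 contains the conditions and notation, and Section 3 gives examples. In Section 4 we prove central limit theorems for linear and quadratic forms in the indicators. We apply them to the smoothed periodogram in Section 5. Related work is discussed in Section 6, and a matrix inequality is proved in the Appendix.

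## 2. Preliminaries

### 2.1. Regular variation

Throughout, $(X_t)$ is strictly stationary, $\mathbb R^d$-valued and regularly varying with index $\alpha>0$. Thus, with $nP(|X_0|>a_n)\to1$, the measures $nP(a_n^{-1}(X_0,\dots,X_h)\in\cdot)$ converge vaguely away from the origin to non-null measures $\mu_h$, $h\ge0$. We fix a Borel set $A$, bounded away from zero, with $\mu_0(A)>0$ and $\mu_0(\partial A)=0$.

For integers $m=m_n\to\infty$ with $m/n\to0$, put
$$
I_t=I_{\{a_m^{-1}X_t\in A\}},\quad p=EI_0,\quad \widetilde I_t=I_t-p,\quad \gamma(h)=\operatorname{cov}(I_0,I_h),\quad N=np .
$$
Then $mp\to\mu_0(A)$ and $N\to\infty$. The limits
$$
\rho_A(h_1,h_2,h_3)=\lim_{n\to\infty}p^{-1}E[I_0I_{h_1}I_{h_2}I_{h_3}],\qquad h_1,h_2,h_3\in\mathbb Z,
$$
exist. Indeed, the boundary of the corresponding set lies in a finite union of sets $\{x_t\in\partial A\}$, each of limit measure $\mu_0(\partial A)=0$. We have $\rho_A(h)=\rho_A(h,h,h)$.

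The *span* of a tuple of integers is its maximum minus its minimum. The letter $c$ denotes constants that do not depend on $n$.

### 2.2. The mixing and dependence conditions

The following condition is due to Davis and Mikosch [3].

**(M)** The sequence $(X_t)$ is strongly mixing with coefficients $(\xi_h)$. There are integers $r=r_n\to\infty$ with $r/m\to0$ such that $m\sum_{h\ge r}\xi_h\to0$ and, for every $\epsilon>0$,
$$
\lim_{k\to\infty}\limsup_{n\to\infty}\,m\sum_{h=k}^{r}P(|X_0|>\epsilon a_m,\,|X_h|>\epsilon a_m)=0 .
$$

The additional assumptions in [11] are:

**(M1)** $[n/m]\,\xi_r\to0$ and $m=o(n^{1/3})$.

**(M2)** $m^2n\sum_{h=r+1}^n\xi_h\to0$ and $mr^3/n\to0$.

We use instead the fourth-order analogs of the two parts of (M). Neither involves the size of $n$ relative to $m$.

**(M3)** $m\sum_{h>r}h^2\xi_h\to0$.

**(M4)** $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\,m\sum_{h=k}^{3r}\ \sum_{0\le i\le j\le h}E[I_0I_iI_jI_h]=0$.

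We also need the quantity
$$
\kappa_n=p^{-1}\sum_{0\le i\le j\le h\le 3r}E[I_0I_iI_jI_h]\ \ge1 .
$$

**Lemma 2.1.** *Assume (M). Then $\kappa_n=O(r^2)$, and $\kappa_n=O(1)$ under (M4). Conditions (M1) and (M2) together imply (M3) and $\kappa_n=o(N)$.*

*Proof.* By (M) and the bound $E[I_0I_h]\le p^2+\xi_h$ for $h>r$, we have $\sum_{h=0}^{3r}E[I_0I_h]=O(p)$. Hence $\kappa_n=O(r^2)$. The claim under (M4) is immediate.

Now assume (M1) and (M2). Then $r^2=o(N)$. For large $h$, apply (M2) with $n=h^3$. Since $r<m=o(h)$ and $(\xi_j)$ is non-increasing,
$$
(h/2)\,\xi_h\le\sum_{j=r+1}^n\xi_j=o(h^{-3}),
$$
so $\xi_h=o(h^{-4})$. Splitting the sum in (M3) at $\sqrt{mn}$ gives
$$
m\sum_{h>r}h^2\xi_h\le m^2n\sum_{h=r+1}^n\xi_h+c\,m(mn)^{-1/2}\to0.\qquad\square
$$

### 2.3. The periodogram of extreme events

As in [11], let
$$
I_{nA}(\lambda)=\frac mn\Big|\sum_{t=1}^n\widetilde I_t\,\mathrm e^{-\mathrm it\lambda}\Big|^2 .
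$$
At Fourier frequencies in $(0,\pi)$ the centering by $p$ has no effect. We write $T(K)=\sum_{t\in K}I_t$ and $T_n=T(\{1,\dots,n\})$.

Under (M), (M3) and (M4), the array $\rho_A(\cdot,\cdot,\cdot)$ is summable; see Lemma 4.1. For bounded functions $g,g'$ on $\mathbb Z$ we then define
$$
\langle g,g'\rangle_A=\sum_{h,i,j\in\mathbb Z}g(h)\,g'(j)\,\rho_A(h,i,i+j).
$$
The covariance function in (1.1) is
$$
\tau_A(\lambda,\omega)=\langle c_\lambda,c_\omega\rangle_A,\qquad c_\lambda(h)=\cos(\lambda h)-f_A(\lambda)I_{\{h=0\}} . \tag{2.1}
$$

## 3. Examples

Suppose that $\xi_h$ decays geometrically and that, for every $\epsilon>0$, there are $\beta\in(0,1)$ and $\delta>0$ with
$$
m\,P(|X_0|>\epsilon a_m,\,|X_h|>\epsilon a_m)\le c\,(\beta^h+m^{-\delta}),\qquad h\ge1 . \tag{3.1}
$$
Take $r=[C\log m]$ with $C$ large, and use $E[I_0I_iI_jI_h]\le E[I_0I_h]$. Then (M), (M3) and (M4) hold for *every* sequence $m\to\infty$ with $m=o(n)$.

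Conditions for geometric mixing of the models below are collected in [11], Section 3. It remains to check (3.1).

### 3.1. ARMA processes and max-moving averages

Let $X_t=\sum_{j\ge0}\psi_jZ_{t-j}$ with i.i.d. regularly varying noise, or $X_t=\bigvee_{j\ge0}\psi_jZ_{t-j}$ with i.i.d. Fréchet noise. Assume $\psi_0>0$ and $|\psi_j|\le c\beta^j$. The tail of $V=c\sum_{j\ge0}\beta^j|Z_j|$ has the same order as that of $|X_0|$. Separating the noise variables before and after time $0$, we obtain
$$
P(|X_0|>x,\,|X_h|>x)\le P(|X_0|>x)\,P(V>x/2)+P(V>\beta^{-h}x/2).
$$
Potter's bound ([1], Theorem 1.5.6) gives (3.1), with $\beta^{\alpha/2}$ in place of $\beta$.

### 3.2. Stochastic volatility model

Let $X_t=\sigma_tZ_t$, where $(\sigma_t)$ is stationary, non-negative and independent of the i.i.d. regularly varying noise. Assume $E\sigma_0^{2a}<\infty$ for some $a\in(\alpha/2,\alpha)$. Then
$$
P(|X_0X_h|>x^2)\le x^{-2a}E\sigma_0^{2a}\,(E|Z_0|^a)^2,
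$$
which gives (3.1). Here $f_A\equiv1$ and $\tau_A\equiv0$.

### 3.3. A max-autoregression

Let $X_t=\max(\varphi X_{t-1},(1-\varphi)Z_t)$ with $\varphi\in(0,1)$ and unit Fréchet noise, and let $A=(1,\infty)$. This is a special case of Section 3.1. Uniformly in $h\ge0$,
$$
\gamma(h)=(1-p)^{2-\varphi^h}-(1-p)^2=p\,\varphi^h\,(1+O(p)). \tag{3.2}
$$
Hence $f_A(\lambda)=(1-\varphi^2)/|1-\varphi\mathrm e^{-\mathrm i\lambda}|^2$.

If $\varphi^kX_0>a_m$, then $I_0=\dots=I_k=1$. Together with (3.2), this shows that $\rho_A(h_1,h_2,h_3)=\varphi^k$, where $k$ is the span of $(0,h_1,h_2,h_3)$.

Let $\zeta$ be geometric with $P(\zeta>k)=\varphi^k$, $k\ge0$. Since $\varphi^k=(1-\varphi)E(\zeta-k)_+$, we get
$$
\tau_A(\lambda,\lambda)=(1-\varphi)\,E\Big(\Big|\sum_{t=1}^{\zeta}\mathrm e^{-\mathrm it\lambda}\Big|^2-f_A(\lambda)\,\zeta\Big)^2 .
$$
This is positive for every $\lambda\in(0,\pi)$, because the first term is bounded in $\zeta$ and the second is not. For $\varphi=1/2$ and $\lambda=\pi/2$ one finds $f_A(\lambda)=3/5$ and $\tau_A(\lambda,\lambda)=208/375$.

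## 4. Linear and quadratic forms in the indicators

We write $\|\cdot\|_q$ for the $L^q$-norm. For a matrix $M$, we write $|M|_{\rm op}$ for the operator norm and $|M|_q$ for the $\ell^q$-norm of its singular values. Thus $|M|_2$ is the Frobenius norm. We also put $\widetilde I=(\widetilde I_1,\dots,\widetilde I_n)^\top$.

### 4.1. Moments and cumulants

**Lemma 4.1.** *Assume (M).*

1. *We have $\sum_h\rho_A(h)<\infty$ and $\sum_h|p^{-1}\gamma(h)-\rho_A(h)|\to0$.*
2. *Under (M3), for $q=3,4$,*
$$
\sum_{h_1,\dots,h_{q-1}}|\operatorname{cum}(I_0,I_{h_1},\dots,I_{h_{q-1}})|\le c\,p\,\kappa_n .
$$
3. *Under (M3) and (M4), $\rho_A(\cdot,\cdot,\cdot)$ is summable and*
$$
\sum_{h_1,h_2,h_3}\big|p^{-1}\operatorname{cum}(I_0,I_{h_1},I_{h_2},I_{h_3})-\rho_A(h_1,h_2,h_3)\big|\to0 .
$$

*Proof.* (1) We have termwise convergence, and
$$
\sum_{h\ge k}|\gamma(h)|\le\sum_{h=k}^rE[I_0I_h]+rp^2+\sum_{h>r}\xi_h .
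$$
By (M), the right-hand side divided by $p$ vanishes as $n\to\infty$ and then $k\to\infty$. Fatou's lemma gives the summability of $\rho_A$, and the claim follows.

(2) First consider tuples $(0,h_1,\dots,h_{q-1})$ with span greater than $3r$. After ordering, their largest gap $h$ exceeds $r$. Factorize every moment in the moment-cumulant formula across this gap. The total error is at most $c\xi_h$, and the factorized expression vanishes, being a joint cumulant of two independent groups. At most $ch^2$ tuples have largest gap $h$. By (M3), these tuples contribute $o(p)$.

Now let $S_j$ be the sum of $E[I_0I_{h_1}\cdots I_{h_{j-1}}]$ over tuples with span at most $3r$. Then $S_1=p$, $S_2=O(p)$ and $S_3+S_4\le cp\kappa_n$. The cumulant equals the joint moment plus a linear combination of products of moments, indexed by partitions into $\nu\ge2$ classes. At most one class has more than two elements. The sum of such a product over tuples with span at most $3r$ is therefore bounded by
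$$
(6r+1)^{\nu-1}\prod_{\text{classes }C}S_{\#C}\le c\,p\,\kappa_n\,(rp)^{\nu-1}=o(p\kappa_n).
$$

(3) Now $\kappa_n=O(1)$. The proof of (2) shows that, up to $o(p)$ in $\ell^1(\mathbb Z^3)$, the fourth cumulants equal the joint moments restricted to span at most $3r$. After division by $p$, these converge termwise, and their tails are uniformly small by (M4). $\square$

By part (1), the covariance matrix $\Gamma$ of $\widetilde I$ satisfies $|\Gamma|_{\rm op}\le cp$. In particular, $T_n/N\to1$ in $L^2$. We will also use the identity
$$
\operatorname{cov}(\widetilde I_s\widetilde I_t,\widetilde I_{s'}\widetilde I_{t'})=\gamma(s'-s)\gamma(t'-t)+\gamma(t'-s)\gamma(s'-t)+\operatorname{cum}(I_s,I_t,I_{s'},I_{t'}). \tag{4.1}
$$

**Lemma 4.2.** *Under (M) and (M3), every real $n\times n$ matrix $M$ satisfies*
$$
\operatorname{var}(\widetilde I^\top M\widetilde I)\le c\,p^2|M|_2^2+c\,p\,\kappa_n\sum_s\max_tM_{st}^2 .
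$$

*Proof.* The first two terms in (4.1) contribute at most $2|\Gamma|_{\rm op}^2|M|_2^2$. For the third, use $|M_{st}M_{s't'}|\le(M_{st}^2+M_{s't'}^2)/2$ and Lemma 4.1(2). $\square$

**Lemma 4.3.** *Assume (M), and let $K$ be an interval of length $b=o(m)$. Under (M3), $ET(K)^4\le c\,bp\,\kappa_n$. Moreover,*
$$
\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\,(bp)^{-1}E\big[T(K)^{2q}I_{\{T(K)>\Lambda\}}\big]=0 \tag{4.2}
$$
*holds for $q=1$. Under (M3) and (M4) it also holds for $q=2$.*

*Proof.* The first two cumulants of $T(K)$ are $O(bp)$, and under (M3) the next two are $O(bp\kappa_n)$. Since $bp\to0$, the first claim follows.

Consider the $T(K)^{2q}$ tuples $(t_1,\dots,t_{2q})\in K^{2q}$ with $I_{t_1}\cdots I_{t_{2q}}=1$. At most $T(K)(2k+1)^{2q-1}$ of them have span at most $k$. If $T(K)>4k+2$, at least half of them therefore have span greater than $k$.

Take expectations and expand the joint moments into cumulants. Products of two or more cumulants contribute $O((bp)^2)$. For $\Lambda=4k+2$, the expectation in (4.2) is thus at most
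$$
2b\sum_{\text{span}>k}|\operatorname{cum}(I_0,I_{h_1},\dots,I_{h_{2q-1}})|+o(bp).
$$
Apply Lemma 4.1(1) or (3). $\square$

### 4.2. Central limit theorem for linear forms

Suppose $|Z|\le1$ and $Z$ is measurable with respect to $\sigma(X_t,t\ge k+h)$. The inequality $|\operatorname{cov}(Y,Z)|\le4\xi_h\|Y\|_\infty$ for $\sigma(X_t,t\le k)$-measurable $Y$ ([8], Theorem 17.2.1) gives, first for $a=1$ and then by interpolation,
$$
\big\|E[Z\mid X_t,\,t\le k]-EZ\big\|_a\le4\,\xi_h^{1/a},\qquad a\ge1. \tag{4.3}
$$

We use blocks separated by gaps of length $l=l_n\to\infty$, where $l=o(m)$. The gap length is chosen so that
$$
m^{2q}\xi_l+m^{2q-1}\sum_{h\ge l}\xi_h\to0 \tag{4.4}
$$
holds with $q=1$. Under (M3) we require (4.4) with $q=2$, and also
$$
m\sum_{h\ge l}\big(\xi_h^{1/2}+h\,\xi_h^{3/4}\big)\to0 . \tag{4.5}
$$

Such a choice is possible. For fixed $\epsilon>0$ and $l=\lceil\epsilon m\rceil$, relation (4.4) follows from (M) or (M3) and $\xi_l\le(2/l)\sum_{h\ge l/2}\xi_h$. Relation (4.5) follows from Hölder's inequality, since $\sum_{h\ge l}h^2\xi_h=o(1/m)$ and $\sum_{h\ge l}h^{-2}=O(1/m)$. Now let $\epsilon=\epsilon_n\to0$ sufficiently slowly.

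Put $b=[\sqrt{lm}]$, $k_n=[n/(b+l)]$ and $e_i=i(b+l)$. Define
$$
K_i=\{e_{i-1}+l+1,\dots,e_i\},\quad 1\le i\le k_n,\qquad \mathcal F_i=\sigma(X_t,\,t\le e_i).
$$
Then $b=o(m)$ and $k_nb\le n$. The set $J=\{1,\dots,n\}\setminus\bigcup_iK_i$ has $o(n)$ elements.

**Lemma 4.4.** *Let $Y_i=Y_{ni}$, $i\le k_n$, be square integrable and $\mathcal F_i$-measurable. Put $R_i=E[Y_i\mid\mathcal F_{i-1}]$, let $\sigma=\sigma_n>0$, and assume:*

1. *$\sum_iER_i^2+\operatorname{var}(\sum_iR_i)=o(\sigma^2)$;*
2. *$\big\|\sum_i(E[Y_i^2\mid\mathcal F_{i-1}]-EY_i^2)\big\|_1=o(\sigma^2)$;*
3. *$\sum_iE[Y_i^2I_{\{|Y_i|>\epsilon\sigma\}}]=o(\sigma^2)$ for every $\epsilon>0$.*

*If $\sigma^{-2}\operatorname{var}(\sum_iY_i)\to v\ge0$, then $\sigma^{-1}\sum_i(Y_i-EY_i)\stackrel d\to N(0,v)$.*

*Proof.* By (1), the sum $\sum_i(Y_i-EY_i)$ differs from the martingale $\sum_i(Y_i-R_i)$ by $o(\sigma)$ in $L^2$. Hence $\sigma^{-2}\sum_iE(Y_i-R_i)^2\to v$. By (1) and (2), the sum of the conditional variances divided by $\sigma^2$ converges to $v$ in probability. By (1) and (3), the martingale differences satisfy the Lindeberg condition. These are the hypotheses of the martingale central limit theorem with constant limiting variance ([7], Corollary 3.1 and the subsequent remarks). $\square$

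If two arrays satisfy (1) and (3), so does their sum. Since $\operatorname{cov}(R_i,R_j)=\operatorname{cov}(R_i,Y_j)$ for $i\le j$, we also have
$$
\operatorname{var}\Big(\sum_iR_i\Big)\le2\sum_{i\le j}|\operatorname{cov}(R_i,Y_j)| . \tag{4.6}
$$

**Lemma 4.5.** *Let $q=1$ and assume (M), or let $q=2$ and assume (M), (M3) and (M4). Let $Y_i$ be a centered function of $(I_t)_{t\in K_i}$ with $|Y_i|\le c(1+T(K_i)^q)$. Then conditions (1)–(3) of Lemma 4.4 hold whenever $N=O(\sigma^2)$.*

*Proof.* We have $|Y_i|\le cb^q$. By (4.3), both $ER_i^2$ and $\|E[Y_i^2\mid\mathcal F_{i-1}]-EY_i^2\|_1$ are at most $cb^{2q}\xi_l$. Similarly, $|\operatorname{cov}(R_i,Y_j)|\le cb^{2q}\xi_{l+(j-i)b}$ for $i\le j$. By (4.6) and (4.4), the expressions in (1) and (2) are at most
$$
c\,k_nb^{2q}\Big(\xi_l+b^{-1}\sum_{h\ge l}\xi_h\Big)\le c\,\frac nm\Big(m^{2q}\xi_l+m^{2q-1}\sum_{h\ge l}\xi_h\Big)=o(N).
$$
Condition (3) follows from (4.2), because $\sigma\to\infty$ and $k_nbp\le N$. $\square$

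The next result removes (M1) from the Fourier frequency case of Corollary 4.5 in [11].

**Theorem 4.6.** *Assume (M). Let $\omega_1(n),\dots,\omega_k(n)$ be distinct Fourier frequencies converging to limits $\omega_1,\dots,\omega_k\in(0,\pi)$, which may coincide. Then $EI_{nA}(\omega_i(n))\to\mu_0(A)f_A(\omega_i)$ and*
$$
\big(I_{nA}(\omega_i(n))\big)_{i\le k}\stackrel d\to\mu_0(A)\big(f_A(\omega_i)\,\mathcal E_i\big)_{i\le k},
$$
*where the $\mathcal E_i$ are i.i.d. standard exponential.*

*Proof.* Put $D(\omega)=N^{-1/2}\sum_{t=1}^n\widetilde I_t\mathrm e^{-\mathrm it\omega}$, so that $I_{nA}=mp|D|^2$. For Fourier frequencies $\omega,\omega'\in(-\pi,\pi)$,
$$
E\big[D(\omega)\overline{D(\omega')}\big]=N^{-1}\sum_{|h|<n}\gamma(h)\,\mathrm e^{-\mathrm ih\omega}\sum_{s:\,1\le s,\,s+h\le n}\mathrm e^{-\mathrm is(\omega-\omega')} .
$$
The inner sum differs from $nI_{\{\omega=\omega'\}}$ by at most $|h|$. By Lemma 4.1(1), the expectation equals $f_A(\omega)I_{\{\omega=\omega'\}}+o(1)$, uniformly in $\omega,\omega'$. Applying this at the frequencies $\pm\omega_i(n)$ shows that the real and imaginary parts of the $D(\omega_i(n))$ are asymptotically uncorrelated, with variances converging to $f_A(\omega_i)/2$.

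A real linear combination of these parts has the form $N^{-1/2}\sum_td_{nt}\widetilde I_t$ with bounded $d_{nt}$. The indices in $J$ contribute a variance $O(p\,\#J/N)=o(1)$. Apply Lemmas 4.4 and 4.5 with $q=1$, $\sigma^2=N$ and $Y_i=\sum_{t\in K_i}d_{nt}\widetilde I_t$. The Cramér–Wold device and the continuous mapping theorem finish the proof. $\square$

### 4.3. Central limit theorem for quadratic forms

For an even real function $g$, write
$$
G=(g(t-s))_{s,t\le n},\qquad |g|^2=\sum_{|h|<n}g(h)^2,\qquad Q(g)=\widetilde I^\top G\widetilde I .
$$

**Theorem 4.7.** *Assume (M) and (M3). Let $g=g_n$ be even and uniformly bounded, and let $\sigma=\sigma_n>0$ satisfy*
$$
np^2|g|^2+N\kappa_n=O(\sigma^2),\qquad p\,|G|_{\rm op}=o(\sigma). \tag{4.7}
$$
*Suppose that either*

*(a) (M4) holds, or*

*(b) $N\kappa_n=o(\sigma^2)$ and $\kappa_n=o(N)$.*

*If $\sigma^{-2}\operatorname{var}Q(g)\to v\ge0$, then $\sigma^{-1}(Q(g)-EQ(g))\stackrel d\to N(0,v)$.*

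*Proof.* In both cases $\kappa_n/N\to0$. Put $u=\sigma/\sqrt N$. By (4.7), $p|g|^2+\kappa_n\le cu^2$. In particular, $u$ is bounded away from zero.

**Reduction to blocks.** By symmetry, the terms of $Q(g)$ with an index in $J$ make up two quadratic forms whose matrices vanish outside the rows in $J$. By Lemma 4.2, their variances are at most
$$
c\,\#J\,(p^2|g|^2+p\kappa_n)=o(\sigma^2).
$$
Up to a constant, the remaining terms equal $\sum_i(L_i+H_i)$, where
$$
H_i=\sum_{s,t\in K_i}g(t-s)\big(\widetilde I_s\widetilde I_t-\gamma(t-s)\big),\qquad L_i=\sum_{t\in K_i}U_t\widetilde I_t,
$$
$$
U_t=2\sum_{j<i}\sum_{s\in K_j}g(t-s)\widetilde I_s,\qquad t\in K_i .
$$

In case (b), Lemma 4.2 gives $\operatorname{var}(\sum_iH_i)\le c(np^2b+N\kappa_n)=o(\sigma^2)$. We then discard the $H_i$ and take $Y_i=L_i$. In case (a), we take $Y_i=L_i+H_i$. Here $|H_i|\le c(1+T(K_i)^2)$, so the array $(H_i)$ satisfies (1)–(3) of Lemma 4.4 by Lemma 4.5.

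It remains to prove (1) and (3) for $(L_i)$, and (2) for $(Y_i)$. We need two preliminary bounds.

First, for every $S\subset\{1,\dots,n\}$ and $t\le n$, Lemma 4.1 gives
$$
E\Big(\sum_{s\in S}g(t-s)\widetilde I_s\Big)^4\le c\,(p|g|^2)^2+c\,p\,\kappa_n|g|^2\le cu^4. \tag{4.8}
$$
In particular, $\|U_t\|_4\le cu$.

Second, let $V_t$, $t\in K_i$, be $\mathcal F_{i-1}$-measurable with $\|V_t\|_4\le cu$. Then (4.3), Hölder's inequality and (4.4) give
$$
\sum_i\Big\|E\Big[\Big(\sum_{t\in K_i}V_t\widetilde I_t\Big)^2\Big|\,\mathcal F_{i-1}\Big]-\sum_{s,t\in K_i}\gamma(t-s)V_sV_t\Big\|_1\le c\,k_nb^2u^2\xi_l^{1/2}=o(\sigma^2). \tag{4.9}
$$

**Proof of (1).** Put $R_i=E[L_i\mid\mathcal F_{i-1}]$ and $\bar R_i=R_i-ER_i$. By (4.3) and (4.8),
$$
\|R_i\|_2\le cbu\,\xi_l^{1/4},\qquad\|\bar R_i\|_4\le cbu .
$$
Hence $\sum_iER_i^2\le ck_nb^2u^2\xi_l^{1/2}=o(\sigma^2)$.

For $j\ge i$ and $t\in K_j$, write
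$$
U_t=U_t^{(i)}+2\sum_{s\in K_i\cup\dots\cup K_{j-1}}g(t-s)\widetilde I_s .
$$
The variable $U_t^{(i)}$ is $\mathcal F_{i-1}$-measurable and satisfies $\|U_t^{(i)}\|_4\le cu$. Conditioning on $\mathcal F_{i-1}$ yields
$$
\big|E[\bar R_iU_t^{(i)}\widetilde I_t]\big|\le c\,bu^2\,\xi_{t-e_{i-1}}^{1/2}.
$$
For $s$ in the remaining sum, both $x=s-e_{i-1}$ and $y=t-s$ exceed $l$. We may condition either on $\mathcal F_{i-1}$, using $E\bar R_i=0$, or on the past up to time $s$, using $E\widetilde I_t=0$. By (4.3) with $a=4/3$,
$$
\big|E[\bar R_i\widetilde I_s\widetilde I_t]\big|\le c\,bu\,\xi_{\max(x,y)}^{3/4}.
$$
Summing these bounds and using (4.6) and (4.5), we obtain
$$
\operatorname{var}\Big(\sum_iR_i\Big)\le c\,k_nb\Big(u^2\sum_{h>l}\xi_h^{1/2}+u\sum_{h>l}h\,\xi_h^{3/4}\Big)=o(nu^2/m)=o(\sigma^2).
$$

**Proof of (2).** Define the strictly lower triangular matrix $\Delta$ by $\Delta_{ts}=g(t-s)$ if $t\in K_i$ and $s\in K_j$ with $j<i$, and $\Delta_{ts}=0$ otherwise. Then $U_t=2(\Delta\widetilde I)_t$.

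The matrix $\Delta+\Delta^\top$ is a compression of $G$ with its diagonal blocks removed. Its operator norm is therefore at most $2|G|_{\rm op}$, and its squared Frobenius norm is at most $n|g|^2$. Lemma A.1 and (4.7) give
$$
p^4|\Delta|_4^4\le c\,p^2|G|_{\rm op}^2\cdot np^2|g|^2=o(\sigma^4). \tag{4.10}
$$

Let $\Gamma^*$ be the block diagonal matrix with blocks $(\gamma(t-s))_{s,t\in K_i}$ and zeros elsewhere. Then $|\Gamma^*|_{\rm op}\le cp$. By (4.9), the sum $\sum_iE[L_i^2\mid\mathcal F_{i-1}]$ is within $o(\sigma^2)$ in $L^1$ of $4\widetilde I^\top M\widetilde I$, where $M=\Delta^\top\Gamma^*\Delta$.

Hölder's inequality for matrices gives $|M|_2\le cp|\Delta|_4^2$. Each column of $\Delta$ has Euclidean norm at most $|g|$, so $|M_{st}|\le cp|g|^2\le cu^2$. By Lemma 4.2 and (4.10),
$$
\operatorname{var}(\widetilde I^\top M\widetilde I)\le c\,p^4|\Delta|_4^4+c\,N\kappa_nu^4=o(\sigma^4)+c\,\sigma^4\kappa_n/N=o(\sigma^4).
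$$
This proves (2) in case (b).

In case (a) we must also treat the mixed term. Put $\eta_t=E[\widetilde I_tH_i]$ for $t\in K_i$, and $\eta_t=0$ for $t\in J$. Lemma 4.1(2), applied to third cumulants, gives $|\eta_t|\le cp$. By (4.3) and (4.4),
$$
\Big\|\sum_iE[L_iH_i\mid\mathcal F_{i-1}]-2\eta^\top\Delta\widetilde I\Big\|_1\le c\,k_nb^3u\,\xi_l^{3/4}=o(Nu)=o(\sigma^2).
$$
Finally, by (4.10),
$$
\operatorname{var}(\eta^\top\Delta\widetilde I)\le cp\,|\Delta|_{\rm op}^2\,np^2\le cN\,p^2|\Delta|_4^2=o(\sigma^4).
$$

**Proof of (3).** Fix $\Lambda>0$. Write $U_t=U_t'+U_t''$ with $U_t'=U_tI_{\{|U_t|\le\Lambda u\}}$, and let $L_i=L_i'+L_i''$ be the corresponding decomposition.

By (4.8), $E(U_t'')^2\le cu^2/\Lambda^2$. Hence (4.9) gives
$$
\sum_iE(L_i'')^2\le cp\sum_tE(U_t'')^2+o(\sigma^2)\le c\,\sigma^2/\Lambda^2+o(\sigma^2).
$$
Since $|L_i'|\le\Lambda u\,(T(K_i)+bp)$, Lemma 4.3 gives
$$
\sum_iE(L_i')^4\le c\,\Lambda^4u^4N\kappa_n=o(\sigma^4).
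$$
Now use the elementary inequality
$$
L_i^2I_{\{|L_i|>\epsilon\sigma\}}\le4(L_i'')^2+16(L_i')^4/(\epsilon\sigma)^2,
$$
and let first $n\to\infty$ and then $\Lambda\to\infty$. This proves (3), and Lemma 4.4 completes the proof. $\square$

## 5. Smoothing the periodogram

For $\lambda\in(0,\pi)$, let $\lambda_0$ be the smallest Fourier frequency not less than $\lambda$, and put $\lambda_j=\lambda_0+2\pi j/n$. As in [11], the weights $w_n(j)$, $|j|\le s_n$, satisfy
$$
w_n(j)\ge0,\qquad\sum_jw_n(j)=1,\qquad W_n=\sum_jw_n^2(j)\to0,\qquad s_n/n\to0. \tag{5.1}
$$
The smoothed periodogram, its standardized version and the pre-asymptotic centering are
$$
\widetilde f_{nA}(\lambda)=\sum_{|j|\le s_n}w_n(j)I_{nA}(\lambda_j),\qquad \widehat f_n(\lambda)=\frac{\widetilde f_{nA}(\lambda)}{mT_n/n},\qquad \bar f_n(\lambda)=\frac{E\widetilde f_{nA}(\lambda)}{mp}.
$$

**Theorem 5.1.** *Assume (M) and (5.1). Then, for every $\lambda\in(0,\pi)$,*
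$$
\widetilde f_{nA}(\lambda)\stackrel{L^1}\to\mu_0(A)f_A(\lambda),\qquad\widehat f_n(\lambda)\stackrel P\to f_A(\lambda).
$$
*Under (M3) we also have $\operatorname{var}\widetilde f_{nA}(\lambda)=O(W_n+\kappa_n/N)$. The first limit then holds in $L^2$ whenever $\kappa_n=o(N)$.*

By Lemma 2.1, this result contains Theorem 5.1 of [11]. For the central limit theorem, put
$$
v_n^2=W_n+1/N .
$$

**Theorem 5.2.** *Assume (M), (M3), (5.1) and $\max_jw_n(j)=o(v_n)$. Let $\Pi\subset(0,\pi)$ be finite.*

1. *If (M4) holds and $NW_n\to\theta\in[0,\infty]$, then*
$$
v_n^{-1}\big(\widehat f_n(\lambda)-\bar f_n(\lambda)\big)_{\lambda\in\Pi}\stackrel d\to N(0,\Sigma), \tag{5.2}
$$
*where*
$$
\Sigma(\lambda,\omega)=\frac{\theta}{1+\theta}\,f_A^2(\lambda)\,I_{\{\lambda=\omega\}}+\frac1{1+\theta}\,\tau_A(\lambda,\omega).
$$
*For $\theta=\infty$ the two coefficients are $1$ and $0$.*

2. *If $\kappa_n=o(NW_n)$, then (5.2) holds with $\Sigma=\operatorname{diag}(f_A^2(\lambda))_{\lambda\in\Pi}$, without condition (M4).*

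*Both parts remain true for $\widetilde f_{nA}/(mp)$ in place of $\widehat f_n$, with $c_\lambda(h)$ in (2.1) replaced by $\cos(\lambda h)$.*

The condition on $\max_jw_n(j)$ is automatic when $\theta=0$. It also holds for the Daniell window $w_n(j)=1/(2s_n+1)$, for which $\theta=\lim N/(2s_n+1)$. By Lemma 2.1, part (2) applies under the original assumptions (M), (M1) and (M2) of [11] whenever $r^2m/n=o(W_n)$.

**Remark 5.3.** In the example of Section 3.3, relation (3.2) shows that symmetric weights give
$$
\bar f_n(\lambda)-f_A(\lambda)=O(1/m+s_n^2/n^2).
$$
For the Daniell window this is $o(v_n)$ if $m/n^{1/3}\to\infty$ and $s_n=o(n^{4/5})$. We may then center (5.2) at $f_A$ itself, and every $\theta\in[0,\infty]$ occurs in this range.

The band $f_A(\lambda)(1\pm1.96\sqrt{W_n})$ proposed in [11] then contains $\widehat f_n(\lambda)$ with limiting probability
$$
2\Phi\Big(1.96\,\Big(1+\frac{\tau_A(\lambda,\lambda)}{\theta f_A^2(\lambda)}\Big)^{-1/2}\Big)-1 ,
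$$
where $\Phi$ is the standard normal distribution function. For $\varphi=1/2$ and $\lambda=\pi/2$, this equals $0.95$ when $\theta=\infty$, about $0.78$ when $\theta=1$, and $0$ when $\theta=0$.

Both proofs use the representation
$$
\widetilde f_{nA}(\lambda)=\frac mn\,Q(g_\lambda),\qquad g_\lambda(h)=\sum_jw_n(j)\cos(\lambda_jh).
$$
The function $g_\lambda$ is $n$-periodic and bounded by $1$, and $g_\lambda(h)\to\cos(\lambda h)$ for fixed $h$. For large $n$, all $\lambda_j$ lie in $(0,\pi)$. The matrix $G_\lambda$ is then circulant, with eigenvalues $nw_n(j)/2$ at the frequencies $\pm\lambda_j$ and zero at the others. Hence
$$
|g_\lambda|^2\le nW_n,\qquad|G_\lambda|_{\rm op}=\tfrac n2\max_jw_n(j). \tag{5.3}
$$
By Lemma 4.1(1), $\bar f_n(\lambda)=EQ(g_\lambda)/N\to f_A(\lambda)$.

*Proof of Theorem 5.1.* Put $f=\mu_0(A)f_A(\lambda)$ and $\psi(x)=\min(x,\Lambda)$. Theorem 4.6 applies to arbitrary sequences of indices in $[-s_n,s_n]$. Consequently, uniformly for $j\ne j'$ in this range,
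$$
EI_{nA}(\lambda_j)\to f,\qquad E\psi(I_{nA}(\lambda_j))\to E\psi(f\mathcal E_1),
$$
$$
\operatorname{cov}\big(\psi(I_{nA}(\lambda_j)),\psi(I_{nA}(\lambda_{j'}))\big)\to0 .
$$
The variance of $\sum_jw_n(j)\psi(I_{nA}(\lambda_j))$ is at most $\Lambda^2W_n+o(1)$. This sum therefore converges to $E\psi(f\mathcal E_1)$ in $L^2$.

The remainder $\sum_jw_n(j)(I_{nA}(\lambda_j)-\Lambda)_+$ is non-negative, and its mean converges to $E(f\mathcal E_1-\Lambda)_+$. Thus
$$
\limsup_{n\to\infty}E|\widetilde f_{nA}(\lambda)-f|\le2E(f\mathcal E_1-\Lambda)_+ .
$$
Let $\Lambda\to\infty$. The claim for $\widehat f_n$ follows from $T_n/N\stackrel P\to1$, and the variance bound follows from Lemma 4.2 and (5.3). $\square$

*Proof of Theorem 5.2.* Put $\sigma=Nv_n$, so that $\sigma^2=N^2W_n+N$. Since $\widetilde I_t^2-E\widetilde I_t^2=(1-2p)\widetilde I_t$, we have
$$
T_n\big(\widehat f_n(\lambda)-\bar f_n(\lambda)\big)=Q(g_\lambda^\circ)-EQ(g_\lambda^\circ),\qquad g^\circ_\lambda(h)=g_\lambda(h)-\frac{\bar f_n(\lambda)}{1-2p}\,I_{\{h=0\}} .
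$$
The functions $g_\lambda^\circ$ are uniformly bounded and converge pointwise to $c_\lambda$.

By (5.3), every fixed linear combination of the $g_\lambda^\circ$, $\lambda\in\Pi$, satisfies (4.7). Parts (1) and (2) correspond to cases (a) and (b) of Theorem 4.7. By that theorem and the Cramér–Wold device, it suffices to show that
$$
\sigma^{-2}\operatorname{cov}\big(Q(g_\lambda^\circ),Q(g_\omega^\circ)\big)\to\Sigma(\lambda,\omega).
$$
We use (4.1).

*The cumulant term.* It equals
$$
N\sum_{h,i,j}\pi_n(h,i,j)\,g_\lambda^\circ(h)\,g_\omega^\circ(j)\,p^{-1}\operatorname{cum}(I_0,I_h,I_i,I_{i+j}).
$$
Here $\pi_n(h,i,j)\in[0,1]$ is the proportion of admissible starting points, and it tends to $1$ for fixed $h,i,j$. In part (1), Lemma 4.1(3) shows that this term is $N(\tau_A(\lambda,\omega)+o(1))$. In part (2), it is $O(N\kappa_n)=o(\sigma^2)$.

*The covariance terms.* They sum to $2\operatorname{tr}(G_\lambda^\circ\Gamma G_\omega^\circ\Gamma)$. Replacing $G^\circ$ by $G$ changes this by at most
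$$
cp^2\big(\sqrt n\,|G_\lambda|_2+\sqrt n\,|G_\omega|_2+n\big)=O(\sigma\sqrt{Np}+Np)=o(\sigma^2).
$$
Next,
$$
2\operatorname{tr}(G_\lambda\Gamma G_\omega\Gamma)=2\sum_{i,j}\gamma(i)\gamma(j)\,C_{ij},\qquad C_{ij}=\sum_{s,t}g_\lambda(t-s)\,g_\omega(t-s+j-i),
$$
where the last sum is restricted to $1\le s,t,s+i,t+j\le n$. By the Cauchy–Schwarz inequality, $|C_{ij}|\le cn^2W_n$ uniformly in $i,j$.

For fixed $i,j$, dropping the restrictions on $s+i$ and $t+j$ changes $C_{ij}$ by $O(nW_n)$. By orthogonality, the resulting sum equals
$$
\tfrac12n^2\sum_kw_n^2(k)\cos(\lambda_k(j-i))\qquad\text{if }\lambda=\omega,
$$
and it vanishes for large $n$ if $\lambda\ne\omega$. Therefore
$$
\frac{2C_{ij}}{n^2W_n}\to\cos(\lambda(j-i))\,I_{\{\lambda=\omega\}} . \tag{5.4}
$$
Since $\sum_{i,j}\rho_A(i)\rho_A(j)\cos(\lambda(j-i))=f_A^2(\lambda)$, Lemma 4.1(1) gives
$$
2\operatorname{tr}(G_\lambda\Gamma G_\omega\Gamma)=N^2W_n\big(f_A^2(\lambda)I_{\{\lambda=\omega\}}+o(1)\big).
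$$
Adding the two contributions and dividing by $\sigma^2$ gives $\Sigma$. For $\widetilde f_{nA}/(mp)=Q(g_\lambda)/N$, use $g_\lambda$ in place of $g_\lambda^\circ$. $\square$

We now turn to lag-window estimators. Let $\chi$ be even, continuous on $[-1,1]$ and zero elsewhere, with $\chi(0)=1$. Let $B_n\to\infty$ with $B_n=o(n)$, and put
$$
g_\lambda(h)=\chi(h/B_n)\cos(\lambda h),\qquad\bar I=T_n/n .
$$

**Corollary 5.4.** *Under (M) and (M3), parts (1) and (2) of Theorem 5.2 hold for*
$$
\widehat f_n(\lambda)=T_n^{-1}\sum_{s,t=1}^ng_\lambda(t-s)(I_s-\bar I)(I_t-\bar I),
$$
*with $\bar f_n(\lambda)=EQ(g_\lambda)/N$ and $W_n=(B_n/n)\int\chi^2$. In particular, $\theta=\mu_0(A)\int\chi^2\cdot\lim B_n/m$.*

*Proof.* We have $|g_\lambda|^2=O(nW_n)$ and $p|G_\lambda|_{\rm op}=O(pB_n)=o(\sigma)$. These bounds replace (5.3).

Let $\mathbf 1$ be the vector of ones. Then $\bar I-p=O_P(\sqrt{p/n})$ and $\mathbf 1^\top G_\lambda\widetilde I=O_P(\sqrt{N}|G_\lambda|_{\rm op})$. Replacing $\bar I$ by $p$ therefore changes the quadratic form by $O_P(p|G_\lambda|_{\rm op})=o_P(\sigma)$.

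For fixed $i,j$,
$$
C_{ij}=n\sum_hg_\lambda(h)g_\omega(h+j-i)+O(B_n^2).
$$
Approximating $\chi$ by step functions shows that, for fixed $k$,
$$
B_n^{-1}\sum_h\chi(h/B_n)\,\chi((h+k)/B_n)\,\mathrm e^{\mathrm ixh}
$$
tends to $\int\chi^2$ if $x=0$, and to $0$ if $x\notin2\pi\mathbb Z$. This gives (5.4), and the rest of the proof of Theorem 5.2 is unchanged. $\square$

Finally, we estimate the variance. Divide the sample into consecutive intervals $J_i$, $i\le[n/b']$, of length $b'=b_n'\to\infty$ with $b'=o(m)$. Put
$$
\widehat\tau_n(\lambda)=T_n^{-1}\sum_i\Big(\Big|\sum_{t\in J_i}I_t\,\mathrm e^{-\mathrm it\lambda}\Big|^2-\widehat f_n(\lambda)\,T(J_i)\Big)^2 .
$$

**Corollary 5.5.** *Assume (M), (M3) and (M4). Let $\widehat f_n$ be the estimator of Theorem 5.2 or Corollary 5.4, with the conditions stated there on the weights or the window. Then $\widehat\tau_n(\lambda)\stackrel P\to\tau_A(\lambda,\lambda)$.*

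*Suppose also that $f_A(\lambda)>0$, and that $\tau_A(\lambda,\lambda)>0$ or $\liminf NW_n>0$. Then*
$$
\frac{\widehat f_n(\lambda)-\bar f_n(\lambda)}{\big(\widehat f_n^2(\lambda)\,W_n+\widehat\tau_n(\lambda)/T_n\big)^{1/2}}\stackrel d\to N(0,1).
$$

*Proof.* Every subsequence has a further subsequence along which $NW_n$ converges in $[0,\infty]$. By (5.2), we have $\widehat f_n(\lambda)\stackrel P\to f_A(\lambda)$, and the second claim follows from the first.

For the first claim, expand the square in $\widehat\tau_n$. It suffices to show that $N^{-1}\sum_iY_i\stackrel P\to\langle g,g'\rangle_A$, where $g,g'\in\{\cos(\lambda\,\cdot),I_{\{\cdot=0\}}\}$ and
$$
Y_i=\sum_{s,t,s',t'\in J_i}g(t-s)\,g'(t'-s')\,I_sI_tI_{s'}I_{t'}\ \in[0,T(J_i)^4].
$$
Expand the moments into cumulants. Products of two or more cumulants contribute $O((b'p)^2)$, so Lemma 4.1(3) gives
$$
EY_i=b'p\,(\langle g,g'\rangle_A+o(1)).
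$$

By (4.2), it remains to prove that $Y_i'=Y_iI_{\{T(J_i)\le\Lambda\}}$ satisfies $\operatorname{var}(\sum_iY_i')=o(N^2)$ for fixed $\Lambda$. Note that $Y_i'\le\min(\Lambda^4,\Lambda^3T(J_i))$.

Fix $i$. The indices $j$ with $|i-j|b'\le r+2b'$ contribute to $\sum_j|\operatorname{cov}(Y_i',Y_j')|$ at most
$$
c\Lambda^6b'\sum_{|h|\le r+3b'}\big(E[I_0I_h]+p^2\big)=O(b'p).
$$
By mixing, the other indices contribute at most $c\Lambda^8\sum_{h>r}\xi_h=o(p)$. Hence $\operatorname{var}(\sum_iY_i')=O(N)$. $\square$

## 6. Related results and remaining questions

For a fixed stationary sequence, asymptotic normality of spectral density estimators under strong mixing is due to Rosenblatt [13]. There the fourth cumulants make a negligible contribution. For rare events, the fourth cumulants are of order $p$ while products of covariances are of order $p^2$. This imbalance produces the second term in (1.1).

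Sums of the type $\langle\cdot,\cdot\rangle_A$ already appear as covariances of the sample extremogram and the integrated periodogram [3, 12]. The new point is that they enter pointwise spectral estimation, together with the classical term, as soon as $NW_n$ stays bounded.

The dependence condition of Zhang and Xu [15] is of a different kind from strong mixing. We do not claim that our results contain theirs, and we have not compared the bandwidth assumptions in detail. However, Corollary 5.4 and Section 3.3 show that a theorem with the classical variance cannot extend to $B_n=O(m)$, even for a max-autoregression.

Several of our tools have earlier sources. Martingale methods for spectral estimators were used by Liu and Wu [10]. The operator norm condition in (4.7) is of the kind used by de Jong [4] for independent variables. The passage from pairs of ordinates to their average in Theorem 5.1 follows the idea of Freedman and Lane [5].

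Some questions are not settled here. If $\theta=0$ and $\tau_A(\lambda,\lambda)=0$, Theorem 5.2 only gives $\widehat f_n(\lambda)-\bar f_n(\lambda)=o_P(N^{-1/2})$. Centering at $f_A$ requires bias bounds such as those in Remark 5.3. We have not treated empirical thresholds or bands that are simultaneous in $\lambda$. Under long memory, the sample extremogram can have stable limits (Scheffel et al. [14]), so a different theory should be expected there.

## Appendix A. Triangular truncation

The following is a case of Matsaev's theorem; see [6]. We include the standard trace argument, which is modeled on M. Riesz's proof for conjugate functions. General facts about the norms $|\cdot|_q$ can be found in [9].

**Lemma A.1.** *Let $\Delta$ be a real strictly lower triangular matrix and $S=\Delta+\Delta^\top$. Then*
$$
|\Delta|_4^4\le16\,|S|_4^4\le16\,|S|_{\rm op}^2\,|S|_2^2 .
$$

*Proof.* The matrix $C=\mathrm i(\Delta^\top-\Delta)$ is Hermitian, and $S+\mathrm iC=2\Delta$ is nilpotent. Taking real parts in $\operatorname{tr}(S+\mathrm iC)^4=0$ and applying Hölder's inequality, we get
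$$
\operatorname{tr}S^4+\operatorname{tr}C^4=4\operatorname{tr}(S^2C^2)+2\operatorname{tr}(SCSC)\le6\,|S|_4^2\,|C|_4^2 .
$$
Thus $|C|_4\le\sqrt6\,|S|_4$, and $|\Delta|_4\le\frac12(1+\sqrt6)|S|_4\le2|S|_4$. The second inequality is immediate from the definition of the norms. $\square$
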